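\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{assH}{Assumption (H)}
\newtheorem*{assI}{Assumption (I)}
\newtheorem*{assO}{Assumption (O)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The obstacle problem for quasilinear stochastic PDEs:\\ A short proof}
\author{Claude}
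\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Denis, Matoussi and Zhang for quasilinear stochastic PDEs with a quasi-continuous obstacle, under their hypotheses. The contraction estimate is established for the penalized equations and then passed to the limit, so no It\^o formula for reflected solutions is needed. The penalization converges because of one resolvent inequality. We use neither the regularity of the heat kernel nor any earlier theorem on deterministic obstacle problems.
\end{abstract}

\section{Introduction}

Let $\cO\subset\R^d$ be an open domain and $A=-\sum_{i,j}\partial_i(a^{ij}\partial_j)$ a uniformly elliptic operator with bounded measurable coefficients. We are concerned with the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
du_t+Au_t\,dt=\bigl(f_t(u_t,\nabla u_t)+\Div g_t(u_t,\nabla u_t)\bigr)dt+\sum_{j\ge1}h_{j,t}(u_t,\nabla u_t)\,dB^j_t,
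\end{equation}
with $u_0=\xi$ and null Dirichlet condition. In the obstacle problem, a positive random measure $\nu$ is added to the right-hand side. It must keep $u$ above a given random field $S$ and act only where $u=S$.

Nualart and Pardoux \cite{NP} solved such a problem on an interval, for additive space--time white noise, by subtracting the stochastic convolution and arguing path by path. Multiplicative noise was treated by Donati-Martin and Pardoux \cite{DP} and by Xu and Zhang \cite{XZ}. Matoussi and Stoica \cite{MS} handled gradient-dependent coefficients on $\R^d$ with reflected backward equations, in the line of El Karoui et al.\ \cite{EK}.

Denis, Matoussi and Zhang \cite{DMZ} obtained the following theorem by means of Pierre's parabolic potential theory \cite{P79,P80}. The hypotheses and the notion of solution are recalled in Sections~\ref{prelim} and~\ref{weak}.

\begin{theorem}[\cite{DMZ}, Theorems 1 and 4]\label{main}
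Suppose that $f,g,h,\xi$ satisfy the Lipschitz and integrability assumptions \textup{(H)} and \textup{(I)}. Suppose that $S$ satisfies \textup{(O)}: it is adapted and quasi-continuous, $S_0\le\xi$, and it lies below the solution of a linear SPDE. Then the obstacle problem for \eqref{spde} has exactly one solution $(u,\nu)$. Here $u\ge S$ is a predictable $L^2(\cO)$-continuous process with values in $H^1_0(\cO)$, $\nu$ is a random regular measure, and $u$ has a quasi-continuous version $\tilde u$ with $\int(\tilde u-S)\,d\nu=0$ almost surely.
\end{theorem}

The proof in \cite{DMZ} obtains quasi-continuity from Aronson's results on the heat kernel, and the linear case from the deterministic theorems of Mignot and Puel \cite{MP} and of Pierre. It then establishes two It\^o formulas for reflected solutions, the second of which drives a Picard iteration. The extensions \cite{DMZ2,YZ,DYZ} keep this scheme. Qiu and Wei \cite{QW} allow more general obstacles and treat backward equations, again with It\^o formulas involving measures. The Lewy--Stampacchia approach of \cite{STVZ} requires more structure on the obstacle than quasi-continuity.

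Our proof rests on three observations.
\begin{enumerate}
\item The penalty term is monotone. Hence the fixed point map of the \emph{penalized} problem is a contraction, with a constant independent of the penalty. A pointwise limit of such maps is a contraction. This replaces both It\^o formulas.
\item The pathwise penalized problem reads $v^n=R_n(\psi^+\vee v^n)$, where $R_n=n(n+\partial_t+A)^{-1}$ and $\psi$ is the shifted obstacle. In this form one sees that $v^m-v^n$ lies below any potential that dominates $\psi^+-R_n\psi^+$. This gives convergence in a norm strong enough to yield continuity, quasi-continuity and the Skorohod condition.
\item If the noise takes its values in a finite-dimensional space of smooth functions, a solution is the sum of a continuous function and an element of the parabolic Sobolev space. This replaces the heat kernel estimates.
\end{enumerate}

Several ingredients are borrowed. The splitting $u=z+v$ comes from \cite{NP,DMZ}. The idea of dominating $z$ by a random potential and the weighted norm in the last step come from \cite{DMZ}. Lemmas~\ref{dom}(b), \ref{limit}, \ref{dual} and \ref{dense} and Theorem~\ref{det} are in substance due to Pierre \cite{P79,P80,P83}, and the convergence of the penalization goes back to \cite{MP}; we prove all of them. The resolvent form of the penalized equation is familiar in optimal stopping \cite{BL}, and the bound $v^n\ge R_n\psi^+$ has a counterpart in \cite[Section~6]{EK}. Our contribution is the shorter route through these ideas. Apart from the variational theory of linear equations, we quote only the representation \eqref{rep} of potentials by measures and the description \eqref{capW} of the capacity.

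Section~\ref{prelim} fixes the assumptions and records the energy inequality. Section~\ref{potential} contains the potential theory and solves the deterministic problem. Section~\ref{qcsec} proves quasi-continuity in the absence of an obstacle, and Section~\ref{exist} proves Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

The $B^j$ are independent Brownian motions on a filtered space $(\Omega,\cF,(\cF_t),P)$ satisfying the usual conditions. Fix $T>0$ and put $Q=[0,T)\times\cO$. Let $H=L^2(\cO)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$; we use the same symbols for $\R^d$-valued and $\ell^2$-valued functions. Let $V=H^1_0(\cO)$ and $V'=H^{-1}(\cO)$.

The matrix $a(x)$ is measurable and symmetric, with $\lambda I\le a\le\Lambda I$ and $\lambda>0$. We write $\cE(u,v)=(a\nabla u,\nabla v)$ and $\cE(u)=\cE(u,u)$. The semigroup $P_t=e^{-tA}$ preserves positivity and increases neither $\|\cdot\|$ nor $\cE$. The letter $c$ stands for constants depending only on $T,\lambda,\Lambda$.

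The coefficients $f,g,h$ are predictable functions of $(t,\omega,x,y,p)$, where $(y,p)\in\R\times\R^d$, with values in $\R$, $\R^d$ and $\ell^2$.

\begin{assH}
There are constants $C,\alpha,\beta\ge0$ with $2\alpha+\beta^2<2\lambda$ such that, almost surely and for all values of the arguments,
\begin{align*}
|f(y,p)-f(y',p')|&\le C|y-y'|+C|p-p'|,\\
|g(y,p)-g(y',p')|&\le C|y-y'|+\alpha|p-p'|,\\
|h(y,p)-h(y',p')|&\le C|y-y'|+\beta|p-p'|.
\end{align*}
\end{assH}

\begin{assI}
The initial value $\xi\in L^2(\Omega\times\cO)$ is $\cF_0$-measurable, and $f(0,0)$, $g(0,0)$, $h(0,0)$ are square integrable on $\Omega\times Q$.
\end{assI}

Let $\cK=L^\infty(0,T;H)\cap L^2(0,T;V)$, with
\[
\|v\|_\cK^2=\esssup_t\|v_t\|^2+\int_0^T\bigl(\|v_t\|^2+\cE(v_t)\bigr)dt .
\]
Let $\cW=\{\varphi\in L^2(0,T;V):\partial_t\varphi\in L^2(0,T;V')\}$, with its Hilbert norm, and let $\cW_T=\{\varphi\in\cW:\varphi_T=0\}$. We use the following standard facts (see \cite{LM}).
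\begin{itemize}
\item $\cW$ embeds continuously in $C([0,T];H)$. The map $\varphi\mapsto(\varphi_0,\partial_t\varphi+A\varphi)$ is an isomorphism of $\cW$ onto $H\times L^2(0,T;V')$, and likewise with time reversed.
\item $\cD_0=C_c^\infty([0,T))\otimes C_c^\infty(\cO)$ is dense in $\cW_T$ and in $L^2(0,T;V')$. Each function in $C_c(Q)$ is a uniform limit of functions in $\cD_0$ supported in a fixed compact set.
\end{itemize}

Let $\cH_T$ be the space of predictable $H$-continuous processes $u$ with $E\|u\|_\cK^2<\infty$. We call $D=(\xi,f,g,h)$ \emph{linear data} if (I) holds and $f,g,h$ do not depend on $(y,p)$, and we then put
\[
\|D\|^2=E\|\xi\|^2+E\int_0^T\bigl(\|f_t\|^2+\|g_t\|^2+\|h_t\|^2\bigr)dt .
\]
For such data, \eqref{spde} has a unique solution $\cU(D)\in\cH_T$, and It\^o's formula holds for its squared $H$-norm \cite{KR,DS}. The next lemma is our only use of that formula.

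\begin{lemma}\label{energy}
Let $D=(\xi,f,g,h)$ be linear data, let $\rho\in L^2(\Omega\times Q)$ be predictable, and let $y=\cU(\xi,f+\rho,g,h)$. If $y\rho\le0$ a.e., then $E\|y\|_\cK^2\le c\|D\|^2$ and, for every $\gamma\ge0$,
\begin{equation}\label{en}
E\int_0^Te^{-\gamma t}\bigl(\gamma\|y\|^2+2\cE(y)\bigr)dt\le E\|\xi\|^2+E\int_0^Te^{-\gamma t}\bigl(2(y,f)-2(\nabla y,g)+\|h\|^2\bigr)dt .
\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $e^{-\gamma t}\|y_t\|^2$ and discard the term $2(y,\rho)\le0$:
\[
e^{-\gamma t}\|y_t\|^2+\int_0^te^{-\gamma s}\bigl(\gamma\|y\|^2+2\cE(y)\bigr)ds\le\|\xi\|^2+\int_0^te^{-\gamma s}\bigl(2(y,f)-2(\nabla y,g)+\|h\|^2\bigr)ds+M_t .
\]
Here $M_t=2\sum_j\int_0^te^{-\gamma s}(y,h_j)\,dB^j$. The Burkholder--Davis--Gundy inequality gives, for any $\eps>0$,
\[
E\sup_t|M_t|\le\eps E\sup_t\|y_t\|^2+c\eps^{-1}\|D\|^2 .
\]
So $M$ is a martingale, and \eqref{en} follows. For the bound in $\cK$, take $\gamma=2$, use $2(y,f)\le\|y\|^2+\|f\|^2$ and $2|(\nabla y,g)|\le\cE(y)+\|g\|^2/\lambda$, take the supremum in $t$, and choose $\eps$ small.
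\end{proof}

\section{Parabolic potential analysis}\label{potential}

\subsection{Potentials, capacity and the resolvent}

For $\varphi\in\cW$ and $v\in\cK$ put
\[
b(\varphi,v)=\int_0^T\bigl(-\langle\partial_t\varphi,v\rangle+\cE(\varphi,v)\bigr)dt .
\]
The cone $\cP$ of \emph{parabolic potentials} consists of the $v\in\cK$ such that $b(\varphi,v)\ge0$ for all nonnegative $\varphi\in\cW_T$. By \cite[Proposition I-1]{P80}, each $v\in\cP$ has a unique positive Radon measure $\nu^v$ on $Q$ with
\begin{equation}\label{rep}
b(\varphi,v)=\nu^v(\varphi):=\int_Q\varphi\,d\nu^v\qquad\text{for all }\varphi\in\cW_T\cap C_c(Q).
\end{equation}
These measures are called \emph{regular}. Integration by parts provides two examples.
\begin{itemize}
\item[(E1)] Let $v\in\cW$, $v_0=0$ and $0\le\rho=\partial_tv+Av\in L^2(Q)$. Then $v\in\cP$, $\nu^v=\rho\,dt\,dx$, and $\int_Q\varphi\rho=b(\varphi,v)+(\varphi_T,v_T)\le c\|\varphi\|_\cW\|v\|_\cK$ for all $\varphi\in\cW$.
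\item[(E2)] Let $0\le\phi\in H$ and $t<T$. Then $v_s=1_{\{s\ge t\}}P_{s-t}\phi$ is a potential, $\|v\|_\cK\le c\|\phi\|$, and $\nu^v=\delta_t\otimes\phi\,dx$.
\end{itemize}

Let $\Cp$ be Pierre's parabolic capacity on $Q$, as in \cite[Definition 3]{DMZ}. All we need about it is \cite[Theorem~1]{P83}: for relatively open sets $O\subset Q$,
\begin{equation}\label{capW}
\Cp(O)\asymp\inf\{\|\varphi\|_\cW^2:\varphi\in\cW,\ \varphi\ge1_O\text{ a.e.}\},
\end{equation}
where $\asymp$ means that each side is bounded by a fixed multiple of the other. A function $\chi:Q\to\R$ is \emph{quasi-continuous} if there are decreasing open sets $O_k$, with $\Cp(O_k)\to0$, such that its restriction to each $Q\setminus O_k$ is continuous. A \emph{version} of a function is a function equal to it a.e.

\paragraph{The resolvent.}
For $\chi\in L^2(Q)$ and $n\ge0$ let
\[
(R_n\chi)_t=\int_0^tne^{-n(t-s)}P_{t-s}\chi_s\,ds .
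\]
This is the solution $r\in\cW$ of $\partial_tr+Ar=n(\chi-r)$, $r_0=0$. The formula shows that $R_n$ is positive, does not increase $\|\cdot\|_\cK$, has norm at most $1-e^{-nT}<1$ on $L^2(Q)$, and tends strongly to the identity there as $n\to\infty$. Moreover,
\begin{equation}\label{exc}
0\le R_nw\le w\quad\text{and}\quad R_nw\in\cP\qquad\text{for all }w\in\cP .
\end{equation}
Indeed, for $0\le\chi\in L^2(Q)$ the solution $\varphi\in\cW_T$ of $-\partial_t\varphi+A\varphi+n\varphi=\chi$ is nonnegative, so $0\le b(\varphi,w)=\int_Q\chi\,(w-R_nw)$. Thus $R_nw\le w$. The case $n=0$ gives $w\ge0$, and (E1) gives $R_nw\in\cP$.

\paragraph{The penalization.}
Let $\psi^+\in L^2(Q)$. The map $v\mapsto R_n(\psi^+\vee v)$ is a strict contraction of $L^2(Q)$. Its fixed point $v=\kappa_n(\psi)$ satisfies
\begin{equation}\label{pen}
v=R_n(\psi^+\vee v)\ge R_n\psi^+\ge0,\qquad \partial_tv+Av=n(\psi-v)^+,\qquad v_0=0 .
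\end{equation}
It is a potential by (E1). If $\psi^+$ is a predictable element of $L^2(\Omega\times Q)$, then so are the Picard iterates, and $\kappa_n(\psi)\in\cH_T$.

\paragraph{The gauge.}
For measurable $\chi$ on $Q$ define
\[
N(\chi)=\inf\{\|w\|_\cK:w\in\cP,\ |\chi|\le w\text{ a.e.}\}\in[0,\infty].
\]
The gauge $N$ is homogeneous, subadditive and increasing in $|\chi|$, and it dominates $\esssup_t\|\chi_t\|$. Any sequence of potentials bounded in $\cK$ has a subsequence converging weakly in $L^2(0,T;V)$ to a potential, and the norm cannot increase in the limit. Hence $N$ is lower semicontinuous on $L^2(Q)$, and therefore countably subadditive. By \eqref{exc}, $N(R_n\chi)\le N(\chi)$.

Quasi-continuity gives no control as $t\uparrow T$, so we also use the weight $\theta(t)=T-t$ and put $N_\theta(\chi)=N(\theta\chi)\le TN(\chi)$. Since $\theta$ decreases,
\begin{equation}\label{weight}
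\theta R_n\chi\le R_n(\theta|\chi|),\qquad\text{and so}\qquad N_\theta(R_n\chi)\le N_\theta(\chi).
\end{equation}

\begin{lemma}\label{dom}
\textup{(a)} For linear data $D$, we have $E\,N(\cU(D))^2\le c\|D\|^2$. In particular, $N(\varphi)\le c\|\varphi\|_\cW$ for $\varphi\in\cW$.

\textup{(b)} For each $w\in\cP$ there is $\varphi\in\cW$ with $\varphi\ge w$ and $\|\varphi\|_\cW\le c\|w\|_\cK$. Moreover, $w_t\to\varphi_T$ in $H$ as $t\uparrow T$ outside a null set.
\end{lemma}

\begin{proof}
(a) Let $z=\cU(D)$ and $v^n=\kappa_n(z)$. Lemma~\ref{energy} applies to $z$ with $\rho=0$, and to $y=z-v^n$ with $\rho=-ny^+$. Hence $E\|v^n\|_\cK^2\le c\|D\|^2$. Since $0\le R_nz^+\le v^n$ and $R_nz^+\to z^+$ in $L^2(Q)$, we have $N(z^+)\le\liminf_n\|v^n\|_\cK$. Apply Fatou's lemma, and argue in the same way for $-z$. The second claim is the case of deterministic data with $h=0$.

(b) Let $w^n=R_nw$ and solve
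\[
-\partial_t\varphi^n+A\varphi^n=2Aw^n,\qquad\varphi^n_T=w^n_T .
\]
Then $\|\varphi^n\|_\cW\le c\|w\|_\cK$. The function $\varphi^n-w^n$ vanishes at $T$, and its image under $-\partial_t+A$ is $n(w-w^n)\ge0$. So $\varphi^n\ge w^n$. Along a subsequence, $\varphi^n$ converges weakly in $\cW$ to some $\varphi\ge w$, and $w^n_T\to\varphi_T$ weakly in $H$.

For a.e.\ $t$ we have $0\le w^n_t\le w_t\le\varphi_t$, whence $\|\varphi_t-w_t\|^2\le(\varphi_t-w^n_t,\varphi_t)$. Let $t\uparrow T$, and then $n\to\infty$ along the subsequence.
\end{proof}

Lemma~\ref{dom} shows that $N(1_K)<\infty$ for compact $K\subset Q$. Together with \eqref{capW}, it gives $\Cp(O)\asymp N(1_O)^2$. Thus $\chi$ is quasi-continuous exactly when it is continuous outside open sets $O$ with $N(1_O)$ arbitrarily small. From now on we work with $N$ alone.

\begin{lemma}\label{limit}
Let $\chi_k$ be quasi-continuous, with $N_\theta(\chi_k-\chi)\le4^{-k}$. Then $\lim_k\chi_k$, set to $0$ where no finite limit exists, is a quasi-continuous version of $\chi$. In particular, every $\varphi\in\cW$ has a quasi-continuous version.
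\end{lemma}

\begin{proof}
Choose open sets $O_k$, with $N(1_{O_k})\le2^{-k}$, outside which $\chi_k$ and $\chi_{k+1}$ are continuous. The set $G_k=O_k\cup\{\theta|\chi_{k+1}-\chi_k|>2^{-k}\}$ is open, and $N(1_{G_k})\le3\cdot2^{-k}$. Outside the open set $\bigcup_{k\ge m}G_k$, whose indicator has gauge at most $6\cdot2^{-m}$, the functions $\theta\chi_k$, $k\ge m$, are continuous and converge uniformly. This proves the first claim. For the second, approximate $\theta\varphi\in\cW_T$ by elements of $\cD_0$ and use Lemma~\ref{dom}(a).
\end{proof}

\begin{lemma}\label{dual}
If $\chi$ is quasi-continuous and $v\in\cP$, then
\[
\nu^v(|\chi|)\le c\|v\|_\cK N(\chi)\qquad\text{and}\qquad\sup_{t<T}\|\chi(t,\cdot)\|\le cN(\chi).
\]
In particular, an inequality between quasi-continuous functions that holds a.e.\ also holds $\nu^v$-a.e.
\end{lemma}

\begin{proof}
Let $\nu_n=\nu^{R_nv}$. By (E1) and Lemma~\ref{dom}(b), $\nu_n(|\chi|)\le c\|v\|_\cK N(\chi)$ for every measurable $\chi$. By \eqref{rep}, $\nu_n(\phi)\to\nu^v(\phi)$ for $\phi\in\cD_0$, so $\nu_n\to\nu^v$ vaguely. The first bound therefore holds for lower semicontinuous $\chi\ge0$. Applied to open sets, it shows that quasi-continuous functions are $\nu^v$-measurable.

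If $\chi$ is continuous outside an open set $O$, then $(|\chi|\wedge m)\vee m1_O$ is lower semicontinuous, with gauge at most $N(\chi)+mN(1_O)$. Let $N(1_O)\to0$ and then $m\to\infty$. This proves the first bound. The second is the first applied to the potentials (E2).
\end{proof}

Let $\cL$ be the space of quasi-continuous $\chi$ with $N(\chi)<\infty$. We identify elements of $\cW$ with their quasi-continuous versions, so that $\cW\subset\cL$.

\begin{lemma}\label{dense}
Let $\chi\in\cL$.

\textup{(a)} $\chi$ is an $N_\theta$-limit of elements of $\cD_0$, and $t\mapsto\chi(t,\cdot)$ is continuous from $[0,T)$ to $H$.

\textup{(b)} If $\chi(0,\cdot)=0$ a.e., then $N_\theta(\chi-R_n\chi)\to0$.

\textup{(c)} Let $v^n\in\cP$ be bounded in $\cK$ and converge to $v$ in $L^2(Q)$. If $\chi_n\in\cL$ and $N_\theta(\chi_n-\chi)\to0$, then $\nu^{v^n}(\theta\chi_n)\to\nu^v(\theta\chi)$.
\end{lemma}

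\begin{proof}
(a) We may assume $\chi\ge0$. By Lemma~\ref{dom}, $\chi\le\varphi$ a.e.\ for some $\varphi\in\cW$, and for each $\eps>0$ there is $\eta\in\cD_0$ with $N(\theta\varphi-\eta)<\eps$. Choose an open set $O$, with $\|\eta\|_\infty N(1_O)<\eps$, outside which $\chi$ is continuous. By Tietze's theorem, $\theta\chi$ agrees outside $O$ with a continuous function $\zeta\ge0$. Then $\zeta\wedge\eta^+\in C_c(Q)$ and
\[
|\theta\chi-\zeta\wedge\eta^+|\le|\theta\varphi-\eta|+\|\eta\|_\infty1_O\quad\text{a.e.}
\]
Approximating $\zeta\wedge\eta^+$ uniformly within a fixed compact set, we find $\phi\in\cD_0$ with $N(\theta\chi-\phi)<3\eps$. Note that $\phi/\theta\in\cD_0$. Continuity in $t$ now follows from the second bound of Lemma~\ref{dual}.

(b) Choose $\phi\in\cD_0$ with $N_\theta(\chi-\phi)<\eps$. By Lemma~\ref{dual}, $\|\phi_0\|\le c\eps$. After a small perturbation of $\phi$ in $\cW$, which keeps $\phi_0$ and this inequality for $N_\theta$, we may assume that $F=\partial_t\phi+A\phi\in\cD_0$. Since $(\partial_t+A+n)(\phi-R_n\phi)=F$,
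\[
\phi-R_n\phi=e^{-nt}P_t\phi_0+n^{-1}R_nF .
\]
By (E2), the gauge of this function is at most $c\eps+N(F)/n$. Using \eqref{weight}, we get $\limsup_nN_\theta(\chi-R_n\chi)\le c\eps$.

(c) The $v^n$ converge weakly in $L^2(0,T;V)$, so $v\in\cP$ and \eqref{rep} gives the claim when $\chi_n=\chi\in\cD_0$. The general case follows from (a) and Lemma~\ref{dual}.
\end{proof}

\subsection{Application to the deterministic obstacle problem}

\begin{theorem}\label{det}
Let $\psi$ be quasi-continuous, with $N(\psi^+)<\infty$ and $\psi(0,\cdot)\le0$ a.e. There is exactly one $v\in\cP\cap C([0,T];H)$ with $v_0=0$ and $v\ge\psi$ a.e.\ that has a quasi-continuous version $\tilde v$ satisfying $\tilde v=\psi$ $\nu^v$-a.e.

Moreover, $\|v\|_\cK\le cN(\psi^+)$, and $\kappa_n(\psi)\to v$ weakly in $L^2(0,T;V)$ and in $H$ at each time $t<T$.
\end{theorem}

\begin{proof}
Put $v^n=\kappa_n(\psi)$, so that $\nu^{v^n}=n(\psi-v^n)^+dt\,dx$.

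\emph{Step 1: a bound.} We have $v^n\le\psi^+$ $\nu^{v^n}$-a.e. Hence, by Lemma~\ref{dual},
\[
\tfrac12\|v^n_t\|^2+\int_0^t\cE(v^n)\,ds\le\nu^{v^n}(\psi^+)\le c\|v^n\|_\cK N(\psi^+).
\]
It follows that $\|v^n\|_\cK\le cN(\psi^+)$.

\emph{Step 2: the Cauchy estimate.} By Lemma~\ref{dense}(b), $\eps_n:=N_\theta(\psi^+-R_n\psi^+)\to0$. Fix $n,m$, and let $w\in\cP$ dominate $\theta|\psi^+-R_n\psi^+|$. By \eqref{pen}, $\theta(\psi^+-v^n)\le w$. Put $r=\theta(v^m-v^n)$. Using $R_mv^n\le v^n$, then \eqref{weight}, then $R_mw\le w$, we obtain
\[
r\le\theta R_m\bigl((\psi^+\vee v^m-v^n)^+\bigr)\le R_m(w\vee r)\le w+R_m\bigl((r-w)^+\bigr).
\]
Thus $(r-w)^+\le R_m((r-w)^+)$. Since $R_m$ has norm less than $1$ on $L^2(Q)$, this forces $r\le w$. Hence $N(r^+)\le\eps_n$ and, exchanging $n$ and $m$,
\[
N_\theta(v^m-v^n)\le\eps_n+\eps_m .
\]

\emph{Step 3: the limit.} By Step 2, $v^n$ converges in $H$, locally uniformly on $[0,T)$, to a continuous $v$ with $v_0=0$. By Step 1, the convergence also holds in $L^2(Q)$ and weakly in $L^2(0,T;V)$, and $v\in\cP$ obeys the stated bound. Lemma~\ref{dom}(b) extends $v$ continuously to $t=T$. From $v^n\ge R_n\psi^+$ we get $v\ge\psi^+$. Lower semicontinuity gives $N_\theta(v-v^n)\le\eps_n$, so $v$ has a quasi-continuous version $\tilde v$ by Lemma~\ref{limit}.

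\emph{Step 4: the Skorohod condition.} Let $0\le\eta\in C_c(Q)$, and put $\chi_n=(v^n-\psi)^+\wedge\eta$ and $\chi=(\tilde v-\psi)^+\wedge\eta$. These functions lie in $\cL$, and $|\chi_n-\chi|\le|v^n-\tilde v|$. As $\nu^{v^n}(\theta\chi_n)=0$, Lemma~\ref{dense}(c) gives $\nu^v(\theta\chi)=0$. Since $\eta$ is arbitrary, $\tilde v\le\psi$ $\nu^v$-a.e. The reverse inequality holds by Lemma~\ref{dual}.

\emph{Step 5: uniqueness.} Let $v,v'$ be two solutions, and put $\chi=\tilde v-\tilde v'\in\cL$ and $\chi_n=R_n\chi$. By Lemma~\ref{dense}(a), $\chi(0,\cdot)=v_0-v_0'=0$, so $N_\theta(\chi_n-\chi)\to0$ by part (b). Testing the equation of $\chi_n=R_nv-R_nv'$ with $\theta\chi_n$ gives
\[
\int_0^T\bigl(\tfrac12\|\chi_n\|^2+\theta\,\cE(\chi_n)\bigr)dt=\nu^{R_nv}(\theta\chi_n)-\nu^{R_nv'}(\theta\chi_n).
\]
By part (c), $\frac12\int_Q\chi^2\le\nu^v(\theta\chi)-\nu^{v'}(\theta\chi)$. By Lemma~\ref{dual}, we have $\chi=\psi-\tilde v'\le0$ $\nu^v$-a.e., and $\chi=\tilde v-\psi\ge0$ $\nu^{v'}$-a.e. Hence $\chi=0$ a.e.
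\end{proof}

\section{Quasi-continuity for the SPDE without obstacle}\label{qcsec}

\begin{theorem}\label{qc}
For linear data $D$, almost every path of $z=\cU(D)$ has a version $\tilde z\in\cL$.
\end{theorem}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $H$ contained in $C_c^\infty(\cO)$. Put $h^m_j=\sum_{i\le m}(h_j,e_i)e_i$ and $z^m=\cU(\xi,f,g,h^m)$. The function
\[
M^m_t(x)=\sum_{i\le m}e_i(x)\sum_j\int_0^t(h_j,e_i)\,dB^j
\]
is continuous in $(t,x)$ and belongs to $C([0,T];V)$. Since $\partial_t(z^m-M^m)=-Az^m+f+\Div g$, we have $z^m-M^m\in\cW$ almost surely. So $z^m$ has a quasi-continuous version. By Lemma~\ref{dom}(a), $N(z)<\infty$ almost surely and
\[
E\,N(z-z^m)^2\le c\,E\int_0^T\|h_t-h^m_t\|^2dt\longrightarrow0 .
\]
Pass to an almost surely convergent subsequence and apply Lemma~\ref{limit}.
\end{proof}

\begin{remark}\label{meas}
If almost every path of $u\in\cH_T$ has a version in $\cL$, these versions can be chosen jointly measurable in $(\omega,t,x)$. Let $(\phi_i)$ be a sequence dense in $\cD_0$ for the norm of $\cW$. By Lemma~\ref{dense}(a), there is a first index $i_k$ with $N_\theta(u-\phi_{i_k})\le4^{-k}$. It is a random variable because $N$ is lower semicontinuous. Take $\lim_k\phi_{i_k}$, as in Lemma~\ref{limit}.
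\end{remark}

\section{Existence and uniqueness for the obstacle problem}\label{exist}

\subsection{Weak solutions}\label{weak}

\begin{assO}
The obstacle $S$ is an adapted process whose paths are almost surely quasi-continuous. It satisfies $S_0\le\xi$ and $S\le S'$, where $S'=\cU(D')$ for some linear data $D'$.
\end{assO}

The test functions are $\cD=C_c^\infty([0,\infty))\otimes C_c^2(\cO)$.

\begin{definition}\label{sol}
A solution of the obstacle problem for \eqref{spde} is a pair $(u,\nu)$ with the following properties.
\begin{enumerate}
\item[(1)] $u\in\cH_T$, $u_0=\xi$, and $u\ge S$ $dP\otimes dt\otimes dx$-a.e.
\item[(2)] $\nu$ is a random measure on $Q$ which is almost surely regular.
\item[(3)] Almost surely, for all $t\in[0,T]$ and $\varphi\in\cD$, with $f,g,h$ evaluated at $(u,\nabla u)$,
\begin{multline*}
(u_t,\varphi_t)-(\xi,\varphi_0)+\int_0^t\bigl(-(u,\partial_s\varphi)+\cE(u,\varphi)+(g,\nabla\varphi)\bigr)ds\\
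=\int_0^t(f,\varphi)\,ds+\sum_j\int_0^t(h_j,\varphi)\,dB^j+\int_0^t\!\!\int_\cO\varphi\,d\nu .
\end{multline*}
\item[(4)] $u$ has a quasi-continuous version $\tilde u$, and $\int_Q(\tilde u-S)\,d\nu=0$ almost surely.
\end{enumerate}
\end{definition}

By Lemma~\ref{dual}, the integrand in (4) is nonnegative $\nu$-a.e., and the integral does not depend on the version. So the condition says that $\tilde u=S$ $\nu$-a.e.

\subsection{Proof of Theorem~\ref{main} in the linear case}\label{linear}

Let $D=(\xi,f,g,h)$ be linear data, and put $z=\cU(D)$ and $\psi=S-\tilde z$. By Theorem~\ref{qc}, $\psi$ is almost surely quasi-continuous. By Lemma~\ref{dense}(a), $\tilde z(t,\cdot)=z_t$ for all $t<T$, so $\psi(0,\cdot)=S_0-\xi\le0$. Since $\psi^+\le|S'-z|$ a.e., Lemma~\ref{dom}(a) gives $E\,N(\psi^+)^2<\infty$. Thus Theorem~\ref{det} applies to almost every path of $\psi$.

For $u=z+v$, condition (3) is equivalent to
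\begin{equation}\label{vweak}
(v_t,\varphi_t)+\int_0^t\bigl(-(v,\partial_s\varphi)+\cE(v,\varphi)\bigr)ds=\int_0^t\!\!\int_\cO\varphi\,d\nu,\qquad t\in[0,T],\ \varphi\in\cD .
\end{equation}

\emph{Existence.} Let $v$ be given, path by path, by Theorem~\ref{det}, and put $u=z+v$ and $\nu=\nu^v$. The process $\psi^+$ is adapted, and it is $H$-continuous on $[0,T)$ by Lemma~\ref{dense}(a). So it is predictable, the $\kappa_n(\psi)$ are adapted, and so is their limit $v$. As $v$ is continuous and $\|v\|_\cK\le cN(\psi^+)$, we have $u\in\cH_T$. By \eqref{rep}, $\nu$ is a random measure. This gives (1) and (2), and (4) holds with $\tilde u=\tilde z+\tilde v$; see also Remark~\ref{meas}.

To prove \eqref{vweak} for $t>0$, apply \eqref{rep} to $\zeta\varphi$, where $\zeta(s)$ equals $1$ for $s\le t-2\eps$, equals $0$ for $s\ge t-\eps$, and is affine in between. The function $\varphi$ is $\nu$-integrable by Lemma~\ref{dual}, and $v$ is continuous. Letting $\eps\to0$ gives \eqref{vweak} with the last integral taken over $[0,t)\times\cO$. The left-hand side is continuous in $t$ and vanishes at $0$. Hence $\nu$ charges no set $\{t\}\times\cO$, and the endpoints do not matter.

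\emph{Uniqueness.} Let $(u,\nu)$ be any solution, and put $v=u-z$. Almost surely $\nu=\nu^w$ for some $w\in\cP$. By \eqref{vweak} at $t=T$, we have $b(\varphi,v)=b(\varphi,w)$ for $\varphi\in\cD_0$, and hence for all $\varphi\in\cW_T$. So $v\in\cP$ and $\nu=\nu^v$. By (1) and (4), $v$ has all the properties listed in Theorem~\ref{det}, and these determine it. \qed

\subsection{Proof of Theorem~\ref{main} in the nonlinear case}

Let $X$ be the Hilbert space of predictable elements of $L^2(\Omega\times[0,T];V)$. For $y\in X$, Assumptions (H) and (I) show that
\[
D(y)=\bigl(\xi,f(y,\nabla y),g(y,\nabla y),h(y,\nabla y)\bigr)
\]
are linear data. Let $\Gamma(y)\in\cH_T$ be the first component of the corresponding solution from Section~\ref{linear}. A pair $(u,\nu)$ solves the nonlinear problem exactly when it solves the linear problem with data $D(u)$. It is therefore enough to show that $\Gamma$ has a unique fixed point in $X$.

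With $z=\cU(D(y))$, put $\Gamma_n(y)=z+\kappa_n(S-z)$. By \eqref{pen}, this process solves the linear equation with data $D(y)$ and the additional drift $n(S-\Gamma_n(y))^+$. By Theorem~\ref{det},
\begin{equation}\label{conv}
\Gamma_n(y)\to\Gamma(y)\quad\text{weakly in }L^2(0,T;V),\text{ almost surely.}
\end{equation}

Take $y,y'\in X$, and put $Y=y-y'$, $U=\Gamma_n(y)-\Gamma_n(y')$ and $(0,\hat f,\hat g,\hat h)=D(y)-D(y')$. Then $U=\cU(0,\hat f+\rho,\hat g,\hat h)$, where
\[
\rho=n(S-\Gamma_n(y))^+-n(S-\Gamma_n(y'))^+ .
\]
Since $U\rho\le0$, inequality \eqref{en} applies to $U$. By (H) and Young's inequality, for each $\eps>0$ there is $C_\eps>0$, independent of $n,y,y'$, such that
\[
2(U,\hat f)-2(\nabla U,\hat g)+\|\hat h\|^2\le(\alpha+\eps)\|\nabla U\|^2+(\alpha+\beta^2+\eps)\|\nabla Y\|^2+C_\eps\bigl(\|U\|^2+\|Y\|^2\bigr).
\]
As $2\alpha+\beta^2<2\lambda$, we can fix $\eps$ so that $\ell:=2\lambda-\alpha-\eps>\alpha+\beta^2+\eps$. Put $q=(\alpha+\beta^2+\eps)/\ell<1$ and $\gamma=C_\eps(1+1/q)$, and give $X$ the equivalent norm
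\[
\|y\|_*^2=E\int_0^Te^{-\gamma t}\bigl(q^{-1}C_\eps\|y_t\|^2+\ell\|\nabla y_t\|^2\bigr)dt .
\]
Since $\cE(U)\ge\lambda\|\nabla U\|^2$, inequality \eqref{en} yields
\[
\|\Gamma_n(y)-\Gamma_n(y')\|_*^2\le q\|y-y'\|_*^2\qquad\text{for every }n.
\]
By \eqref{conv}, weak lower semicontinuity along each path and Fatou's lemma, the same inequality holds for $\Gamma$. Banach's fixed point theorem completes the proof. \qed

\begin{remark}
The bound $S\le S'$ served only to ensure that $E\,N(S^+)^2<\infty$, and Theorem~\ref{main} holds with this weaker condition in its place. This includes obstacles dominated by the solution of a linear SPDE plus a square integrable random potential, as considered in \cite{QW}.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BL} A. Bensoussan and J.-L. Lions, \emph{Applications des in\'equations variationnelles en contr\^ole stochastique}, Dunod, Paris, 1978.

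\bibitem{DMZ} L. Denis, A. Matoussi and J. Zhang, The obstacle problem for quasilinear stochastic PDEs: Analytical approach, \emph{Ann. Probab.} 42 (2014), 865--905; arXiv:1202.3296.

\bibitem{DMZ2} L. Denis, A. Matoussi and J. Zhang, The obstacle problem for quasilinear stochastic PDEs with non-homogeneous operator, arXiv:1301.1221.

\bibitem{DS} L. Denis and L. Stoica, A general analytical result for non-linear SPDE's and applications, \emph{Electron. J. Probab.} 9 (2004), 674--709.

\bibitem{DP} C. Donati-Martin and E. Pardoux, White noise driven SPDEs with reflection, \emph{Probab. Theory Related Fields} 95 (1993), 1--24.

\bibitem{DYZ} Y. Dong, X. Yang and J. Zhang, The obstacle problem for quasilinear stochastic PDEs with Neumann boundary condition, arXiv:1804.09051.

\bibitem{EK} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's, \emph{Ann. Probab.} 25 (1997), 702--737.

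\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Probl\`emes aux limites non homog\`enes et applications}, Vol.~1, Dunod, Paris, 1968.

\bibitem{MS} A. Matoussi and L. Stoica, The obstacle problem for quasilinear stochastic PDE's, \emph{Ann. Probab.} 38 (2010), 1143--1179.

\bibitem{MP} F. Mignot and J.-P. Puel, In\'equations d'\'evolution paraboliques avec convexes d\'ependant du temps. Applications aux in\'equations quasi-variationnelles d'\'evolution, \emph{Arch. Rational Mech. Anal.} 64 (1977), 59--91.

\bibitem{NP} D. Nualart and E. Pardoux, White noise driven quasilinear SPDEs with reflection, \emph{Probab. Theory Related Fields} 93 (1992), 77--89.

\bibitem{P79} M. Pierre, Probl\`emes d'\'evolution avec contraintes unilat\'erales et potentiels paraboliques, \emph{Comm. Partial Differential Equations} 4 (1979), 1149--1197.

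\bibitem{P80} M. Pierre, Repr\'esentant pr\'ecis d'un potentiel parabolique, in \emph{S\'eminaire de Th\'eorie du Potentiel, Paris, No.~5}, Lecture Notes in Math. 814, Springer, 1980, 186--228.

\bibitem{P83} M. Pierre, Parabolic capacity and Sobolev spaces, \emph{SIAM J. Math. Anal.} 14 (1983), 522--533.

\bibitem{QW} J. Qiu and W. Wei, On the quasi-linear reflected backward stochastic partial differential equations, \emph{J. Funct. Anal.} 267 (2014), 3598--3656; arXiv:1307.3749.

\bibitem{STVZ} N. Sapountzoglou, Y. Tahraoui, G. Vallet and A. Zimmermann, Stochastic pseudomonotone parabolic obstacle problem: well-posedness \& Lewy--Stampacchia's inequalities, arXiv:2305.16090.

\bibitem{XZ} T. Xu and T. Zhang, White noise driven SPDEs with reflection: existence, uniqueness and large deviation principles, \emph{Stochastic Process. Appl.} 119 (2009), 3453--3470.

\bibitem{YZ} X. Yang and J. Zhang, The obstacle problem for quasilinear stochastic PDEs with degenerate operator, \emph{Stochastic Process. Appl.} 129 (2019), 3055--3079.

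\end{thebibliography}

\end{document}
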